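# Optimal Bounds on Likelihood Exponents in Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stopping time of the Sequential Probability Ratio Test on a Hidden Markov Model is governed by the likelihood exponents, the possible limits of the normalised log-likelihood ratio. Darwin and Kiefer proved that the limit exists and that a model with $m$ states has at most $m^2+1$ exponents. They left efficient approximation open. We show that the maximum number of exponents is exactly $m^2-m+1$. We determine the optimal rate of convergence: after $n$ observations the deviation is of order $\sqrt n$, with Gaussian tails. Finally, we show that the exponents can be approximated to any number of bits in polynomial space, with a matching lower bound. No ergodicity or positivity is assumed.

## 1 Introduction

A *Hidden Markov Model (HMM)* moves at random between finitely many states and emits a letter at each move. An observer sees only the letters. For example, take three states that behave like coins: each loops forever and emits heads with probability $\frac12$, $\frac13$ and $\frac15$, respectively.

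To decide which of two initial distributions $\pi_1,\pi_2$ is in use, the observer can track the *likelihood ratio* $L_n$. This is the probability of the first $n$ letters under $\pi_1$, divided by their probability under $\pi_2$. Wald's *Sequential Probability Ratio Test (SPRT)* [17] stops when $\ln L_n$ leaves a prescribed interval. A value that $\lim_n\frac1n\ln L_n$ takes with positive probability under $\pi_2$ is called a *likelihood exponent*. The three coins have seven exponents: $0$, and the negated Kullback–Leibler divergences of the six ordered pairs.

The main theorem of Darwin and Kiefer [5] says that the limit exists almost surely and that an HMM with $m$ states has at most $m^2+1$ likelihood exponents. We make both parts optimal, and we determine the complexity of the approximation problem posed in their conclusions.

- **Convergence (Theorem 2).** When the limit $\ell$ is finite, $\max_{j\le n}|\ln L_j-j\ell|$ has Gaussian tails at scale $\sqrt n$. This gives an error term for the stopping time of the SPRT.
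- **Number (Theorem 4).** The maximum number of exponents is $m^2-m+1$. It is $m$ for strongly connected HMMs, and $m^2-3m+4$ for a fixed pair $\pi_1,\pi_2$ when $m\ge2$.
- **Approximation (Theorem 7).** The exponents can be approximated in polynomial space, with the error given in binary. Even coarse approximation of a unique finite exponent is PSPACE-hard.

Finer asymptotics are known under additional hypotheses. Fuh [6] analyses the SPRT for ergodic HMMs. Hennion [9] proves limit theorems for nonnegative matrices that have no zero rows or columns and admit a positive product. Barrientos and Malicet [2] prove a Hoeffding-type bound for invertible i.i.d. matrices with a simple top Lyapunov exponent. The matrices of an HMM need satisfy none of these conditions. For general distinguishable HMMs, Kiefer and Sistla [12] give a one-sided exponential bound on $L_n$, which is not centred at the exponent.

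On the algorithmic side, Lyapunov exponents of matrices with signed entries cannot be approximated by any algorithm [16]. Protasov and Jungers [15] give convergent two-sided bounds for nonnegative matrices without zero rows and columns. They ask whether efficiently computable bounds exist when zero rows and columns are allowed. Corollary 9 provides such bounds in polynomial space. The closest result we know is by Michaliszyn and Otop [13]. They approximate, in exponential time, the expected value of a nondeterministic limit-average automaton, where an optimum over paths replaces our sum over paths.

Section 2 introduces our tools. Sections 3, 4 and 5 treat convergence, number and approximation, and Section 6 concludes. The two longer proofs are in the appendix.

## 2 Preliminaries

Vectors are rows, and $e_q$ is the $q$-th unit vector. We write $\|\cdot\|$ for the $l_1$ norm of a vector and for the maximal row sum of a nonnegative matrix. We set $\ln0=-\infty$.

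An HMM is a triple $\mathcal H=(Q,\Sigma,\Psi)$ with $Q,\Sigma$ finite and $\Psi:\Sigma\to[0,1]^{Q\times Q}$, such that $\sum_a\Psi(a)$ is stochastic. We extend $\Psi$ multiplicatively to words. In algorithmic statements all numbers are rationals written in binary. Throughout,
$$m:=|Q|,\qquad p:=\min\big(\{\tfrac12\}\cup\{\text{positive entries of }\Psi\}\big),\qquad h:=\ln(1/p).$$
Strongly connected components (SCCs) of $\mathcal H$ refer to the graph of $\sum_a\Psi(a)$. A state outside the bottom SCCs is *transient*.

A *path* is a sequence $r_0a_1r_1\cdots a_nr_n$ with all $\Psi(a_i)_{r_{i-1},r_i}>0$, and a *run* is an infinite path. An initial distribution $\pi$ induces a measure $\mathbb P_\pi$ on runs; we write $\mathbb P_r$ if $\pi=e_r$. For the random run $u=r_0a_1r_1\cdots$ put
$$w_n:=a_1\cdots a_n,\qquad u[i,j]:=r_ia_{i+1}\cdots r_j .$$
Let $\mathcal F_j$ be the $\sigma$-algebra generated by $u[0,j]$. A superscript $(j)$ means that a function of the run is evaluated on the shifted run $r_ja_{j+1}r_{j+1}\cdots$.

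For initial distributions $\pi_1,\pi_2$ let
$$L_n:=\frac{\|\pi_1\Psi(w_n)\|}{\|\pi_2\Psi(w_n)\|},\qquad \ell_\infty:=\lim_{n\to\infty}\tfrac1n\ln L_n .$$
Let $\Lambda_{\pi_1,\pi_2}:=\{\ell\in[-\infty,0]\mid\mathbb P_{\pi_2}(\ell_\infty=\ell)>0\}$, and let $\Lambda$ be the union of these sets over all $\pi_1,\pi_2$.

**Components.** As in [5], the *product graph* has vertex set $Q\times Q$. It has an edge from $(q,r)$ to $(q',r')$ if $\Psi(a)_{q,q'}>0$ and $\Psi(a)_{r,r'}>0$ for some letter $a$.

Let $P$ be a bottom SCC of $\mathcal H$. A *component over $P$* is an SCC $R\subseteq Q\times P$ of the product graph. Write $R_r:=\{q\mid(q,r)\in R\}$. For a one-step path $rar'$ in $P$ define a $Q\times Q$ matrix by
$$M_R(rar')_{q,q'}:=\begin{cases}\Psi(a)_{q,q'}&\text{if }q\in R_r\text{ and }q'\in R_{r'},\\0&\text{otherwise.}\end{cases}$$
Extend $M_R$ multiplicatively to paths, with the coordinate projection onto $R_r$ for the path $r$ of length zero. Call $R$ *live* if $M_R(v)\ne0$ for every path $v$ in $P$. The component containing the diagonal of $P\times P$ is live.

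By the Furstenberg–Kesten theorem [7], applied to the stationary run in $P$, there is a constant $\lambda(R)$ with
$$\tfrac1n\ln\|M_R(u[0,n])\|\to\lambda(R)\qquad\mathbb P_r\text{-a.s., for all }r\in P .$$
If $R$ is live, then $\lambda(R)\in[-h,0]$. Otherwise $\lambda(R)=-\infty$, because every path in $P$ almost surely occurs in the run.

**Survivors.** Fix a live component $R$ over $P$, write $M=M_R$, and consider runs in $P$. For $S\subseteq R_r$ and a path $v$ from $r$ to $r'$, let
$$S\cdot v:=\{q'\mid M(v)_{q,q'}>0\text{ for some }q\in S\}.$$
We identify $q$ with $\{q\}$. The pair $(S,r)$ is *immortal* if $S\cdot v\neq\emptyset$ for all paths $v$ from $r$. A *cluster* is a pair $(q\cdot v,r')$, where $(q,r)\in R$ and $v$ leads from $r$ to $r'$.

The *survivors* at time $j$ form the set
$$T_j:=\{q\in R_{r_j}\mid q\cdot u[j,n]\ne\emptyset\text{ for all }n\ge j\}.$$
It is nonempty because $R$ is live. Moreover, $q\in T_j$ if and only if $q\cdot u[j,j+1]$ meets $T_{j+1}$. Let $\sigma(S,r):=\mathbb P_r(S\cap T_0\neq\emptyset)$. This equals $1$ exactly when $(S,r)$ is immortal.

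A state that carries most of the weight may later die, so the increments of $\ln\|e_qM(u[0,n])\|$ can be unbounded. We therefore count only the weight that survives:
$$Z_k(q):=\sum_{q'\in T_k}M(u[0,k])_{q,q'},\qquad Z_k(S):=\max_{q\in S}Z_k(q),\qquad Z_k(\emptyset):=0 .$$
We have $Z_k(q)\in[p^k,1]$ if $q\in T_0$, and $Z_k(q)=0$ otherwise. Also,
$$Z_{j+k}(q)=\sum_{q'\in T_j}M(u[0,j])_{q,q'}\,Z^{(j)}_k(q').\tag{1}$$

**Lemma 1.** *Let $R$ be live.*

1. *For every cluster $(G,r^*)$ and every $(q,r)\in R$ there is a path $v$ from $r$ to $r^*$ with $G\subseteq q\cdot v$.*
2. *Some cluster is immortal. Hence $\sigma(q,r)>0$ for all $(q,r)\in R$.*
3. *For $S\subseteq R_{r_0}$ we have $pZ_k(S)\le Z_{k+1}(S)\le Z_k(S)$ and*
$$p^jZ_k(S)\ \le\ Z_k^{(j)}(S\cdot u[0,j])\ \le\ p^{-j}Z_k(S).$$

*Proof.* Part 1 holds because $R$ is strongly connected.

For part 2, since $T_0\ne\emptyset$, some $(q,r)$ has $\sigma(q,r)>0$. By Lévy's 0-1 law, $\sigma(q\cdot u[0,j],r_j)$ tends to the indicator of $q\in T_0$. As $\sigma$ takes finitely many values, it equals $1$ on some cluster. The second claim follows with part 1.

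For part 3, equation (1) shows that $Z_{j+k}(S)$ lies between $p^j$ and $1$ times $Z_k^{(j)}(S\cdot u[0,j])$. With $j$ and $k$ exchanged, it shows that $Z_{j+k}(S)$ lies between $p^j$ and $1$ times $Z_k(S)$. ∎

## 3 Convergence of the Log-Likelihood Ratio

For a component $R$ over $P$ define
$$\lambda_P:=\max\{\lambda(R')\mid R'\text{ a component over }P\},\qquad \ell(R):=\lambda(R)-\lambda_P .$$
Let $S_n:=\operatorname{supp}(\pi_1\Psi(w_n))$. The pairs $(S_n,r_n)$ form a Markov chain $\mathcal B$ on $2^Q\times Q$, introduced in [5].

Let $C$ be a bottom SCC of $\mathcal B$. Its second coordinates form a bottom SCC $P$ of $\mathcal H$. The set
$$U(C):=\{(q,r)\mid q\in S\text{ for some }(S,r)\in C\}$$
is closed under the edges of the product graph, so it is a union of components over $P$. Put $\ell(C):=\max\{\ell(R)\mid R\subseteq U(C)\}$, with $\max\emptyset=-\infty$.

**Theorem 2.** *Let $\pi_1,\pi_2$ be initial distributions, and let $C$ be the random bottom SCC that $\mathcal B$ enters.*

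1. *$\mathbb P_{\pi_2}$-almost surely, $\ell_\infty$ exists and equals $\ell(C)$. It is $-\infty$ if and only if $L_n=0$ for some $n$.*
2. *There is $c>0$ such that for all $n\ge1$ and $t\ge0$,*
$$\mathbb P_{\pi_2}\Big(\ell_\infty>-\infty\ \text{ and }\ \max_{j\le n}|\ln L_j-j\ell_\infty|\ge t\Big)\ \le\ c^{-1}e^{-ct^2/n}.$$

Part 1 is an explicit form of results in [5], where it is shown that $C$ determines the limit. Taking a maximum over components is the usual reduction for block-triangular products [8]. Part 2 is the new statement, and we prove both parts together in Appendix A.

*Proof sketch.* Reveal at time $j$ both the past and the survivor set $T_j$. With respect to this filtration, $\ln Z_j(q)$ is adapted and has bounded increments. Its expected growth over the next $k$ steps is $k\lambda(R)+O(1)$, uniformly in $k$. Azuma's inequality gives concentration within one component, and chaining handles the passages between components. ∎

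For error bounds $\alpha,\beta$, the SPRT stops at
$$N_{\alpha,\beta}:=\min\Big\{n\ \Big|\ \ln L_n\notin\big[\ln\tfrac{\alpha}{1-\beta},\ \ln\tfrac{1-\alpha}{\beta}\big]\Big\}.$$
The generalised Wald formula of [5] says that its expectation given $\ell_\infty=\ell\in(-\infty,0)$ is asymptotic to $(\ln\alpha)/\ell$. We obtain an error term.

**Corollary 3.** *On $\{\ell_\infty>-\infty\}$ we have $\ln L_n=n\ell_\infty+O(\sqrt{n\ln\ln n})$ almost surely. For $\ell\in\Lambda_{\pi_1,\pi_2}\cap(-\infty,0)$ and $\alpha,\beta\in(0,\frac14]$,*
$$\mathbb E_{\pi_2}\Big[\,\big|N_{\alpha,\beta}-\tfrac{\ln\alpha}{\ell}\big|\ \Big|\ \ell_\infty=\ell\Big]=O\Big(\sqrt{\ln(1/\alpha)}+\beta\ln(1/\alpha)\Big).$$

*Proof.* For the first claim, apply Theorem 2.2 with $n=2^k$ and $t^2=2c^{-1}n\ln k$, and use the Borel–Cantelli lemma.

For the second, let $n^*:=\ell^{-1}\ln\frac\alpha{1-\beta}=\frac{\ln\alpha}\ell+O(1)$. Let $N'$ be the first $n$ with $\ln L_n<n^*\ell$. Each of the events $N'\le n<n^*$ and $N'>n>n^*$ forces
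$$\max_{j\le n}|\ln L_j-j\ell|\ge|\ell|\,|n-n^*|.$$
Summing the bound of Theorem 2.2 over $n$ shows that $|N'-n^*|$ has conditional expectation $O(\sqrt{n^*})$.

We have $N_{\alpha,\beta}\le N'$, with equality unless $\sup_nL_n>\frac{1-\alpha}\beta$. That event has probability at most $2\beta$, since $L_n$ is a nonnegative supermartingale in the observations with $L_0=1$. On that event, $|N_{\alpha,\beta}-n^*|\le n^*+|N'-n^*|$. ∎

For two different coins with biases in $(0,1)$, $\ln L_n$ is a random walk with positive variance. So the orders $\sqrt n$ and $\sqrt{n\ln\ln n}$ cannot be improved.

## 4 Number of Likelihood Exponents

**Theorem 4.** *Let $\mathcal H$ have $m$ states and $b$ bottom SCCs.*

1. *We have $|\Lambda|\le b(m-1)+2$. If no state is transient, then $|\Lambda|\le b(m-1)+1$.*
2. *We have $|\Lambda|\le m^2-m+1$. If $\mathcal H$ is strongly connected, then $|\Lambda|\le m$.*
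3. *If $m\ge2$, then $|\Lambda_{\pi_1,\pi_2}|\le m^2-3m+4$ for all $\pi_1,\pi_2$.*

*The bounds in parts 2 and 3 are attained for every $m$, those in part 2 over two letters. The bound $b(m-1)+2$ is attained whenever $1\le b<m$.*

The upper bounds rest on the following observation.

**Lemma 5.** *Let $Q'\subseteq Q$ be closed under transitions, and let $P$ be a bottom SCC. At most $|Q'|$ live components lie in $Q'\times P$. If there are exactly $|Q'|$, they cover $Q'\times P$, and every state of $Q'$ can emit every finite word emitted from a state of $P$.*

*Proof.* For each $r\in P$, the sets $R_r$ of the live components are nonempty and disjoint. In the case of equality they are singletons covering $Q'$. If $R_r=\{q\}$ and $v$ starts in $r$, then $M_R(v)\ne0$ says that $q$ can emit the word of $v$. ∎

*Proof of the upper bounds in Theorem 4.*

*Part 1.* By Theorem 2.1, every finite exponent is $\ell(R)$ for a live component $R$. Over each $P$ there are at most $m$ of these, and one has $\ell(R)=0$. Counting $0$ and $-\infty$ once each gives $b(m-1)+2$.

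If no state is transient, the run starts in some $P$. If there are $m$ live components over $P$, Lemma 5 excludes the value $-\infty$ for such runs. So in every case $P$ contributes at most $m-1$ nonzero values, counting $-\infty$.

*Part 2.* If $b=m$ or $\mathcal H$ is strongly connected, no state is transient, and we apply the second bound of part 1. If $b<m$, then $|\Lambda|\le(m-1)^2+2\le m^2-m+1$.

*Part 3.* If $b\le m-2$, part 1 suffices. Two cases remain.

*Case A: $b\ge m-1$ and no state is transient.* All bottom SCCs are singletons, except possibly one SCC $P_0$ of size two. Consider the runs that start in a given bottom SCC $P$.

A singleton state in $\operatorname{supp}(\pi_1)$ stays in $S_n$ forever if it can emit all letters occurring in $P$. Otherwise it almost surely drops out. So the singletons contribute a constant to the maximum that defines $\ell(C)$. For $b=m$ this gives at most $m$ exponents in total.

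The contribution of $P_0$ is $-\infty$ if $\operatorname{supp}(\pi_1)$ misses $P_0$. Otherwise it is $-\infty$ or $\ell(R)$ for a live $R\subseteq P_0\times P$, and by Lemma 5 it takes at most two values. For $b=m-1$ this gives at most $2(m-1)$ exponents. Both $m$ and $2(m-1)$ are at most $m^2-3m+4$.

*Case B: one state $s$ is transient and the others are absorbing.* All components are singletons $\{(q,j)\}$ with $j\ne s$. By Gibbs' inequality, $\ell(\{(j,j)\})=0$. Consider the runs absorbed in $j$.

- Suppose $s\notin\operatorname{supp}(\pi_1)$ or $\{(s,j)\}$ is not live. Then the values in $(-\infty,0)$ come from pairs $(i,j)$ with $i\notin\{s,j\}$. There are at most $m-2$ of them.
- Otherwise, runs starting in $s$ have $r_n\in S_n$ for all $n$, and so have exponent $0$. Runs starting in $j$ keep $s$ in $S_n$ forever. For these, a live $\{(i,j)\}$ with $i\ne s$ lies in $U(C)$ exactly when $i\in\operatorname{supp}(\pi_1)$ or $s$ can move to $i$ on a letter that $j$ emits. So they all have the same exponent.

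For $m\ge3$ we get at most $(m-1)(m-2)+2=m^2-3m+4$ exponents. For $m=2$, either alternative gives at most two. ∎

The following examples complete the proof of Theorem 4.

**Example 6.** Let $D(y\|y'):=\sum_ay(a)\ln\frac{y(a)}{y'(a)}$. Fix an alphabet with at least two letters and constants $c_i\ge0$. There are rational distributions $y_1,\dots,y_m$ with full support such that the numbers $D(y_j\|y_i)+c_i$, for $i\ne j$, are positive and pairwise distinct.

Indeed, these are analytic functions on a connected open set, so it suffices to check that no two are identical. Two functions with different $i$ are separated by sending one $y_i$ to the boundary. Two with the same $i$ are separated by setting one $y_j$ equal to $y_i$.

(a) Let each of $m$ states $i$ loop and emit according to $y_i$. The pair $(e_i,e_j)$ has exponent $-D(y_j\|y_i)$. So $|\Lambda|=m^2-m+1$.

(b) For $b<m$, modify (a) by halving the loop probabilities of each state $i>b$. With probability $\frac12$, such a state now emits a new letter and moves to state $1$. For $j\le b$, the pair $(e_i,e_j)$ has exponent $-D(y_j\|y_i)-c_i$, where $c_i=\ln2$ for $i>b$ and $c_i=0$ otherwise. The pair $(e_1,e_m)$ has exponent $-\infty$. So $|\Lambda|=b(m-1)+2$.

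(c) Let state $i\in\mathbb Z_m$ emit heads with probability $x_i$, tails otherwise, and move to $i+1$. Fix distinct rationals $x_1,\dots,x_{m-1}\in(0,1)$ and let $x_0\to0$. For $d\neq0$, the pair $(e_d,e_0)$ has exponent $\frac1m x_{-d}\ln x_0+O(1)$. So for small $x_0$ this strongly connected HMM has $m$ exponents, including $0$.

(d) Take $m-1$ looping states as in (a), over the letters $0,\dots,m-1$. Add a state $s$ that picks $i\in\{1,\dots,m-1\}$ uniformly, emits $i$ and moves to state $i$. Let $\pi_1=e_s$, and let $\pi_2$ be uniform on the looping states. All values $-D(y_j\|y_i)$ occur, and the first letter $0$ gives $-\infty$. So $|\Lambda_{\pi_1,\pi_2}|=(m-1)(m-2)+2$.

## 5 Approximating Likelihood Exponents

A *PSPACE transducer* uses polynomial work space, with no bound on the length of its output.

**Theorem 7.**

1. *There is a PSPACE transducer that, given $\mathcal H,\pi_1,\pi_2$ and a rational $\varepsilon>0$ in binary, outputs the exact distribution of a random variable $\tilde\ell$ with finitely many values in $\mathbb Q\cup\{-\infty\}$. Almost surely, either $\tilde\ell=\ell_\infty=-\infty$ or $|\tilde\ell-\ell_\infty|\le\varepsilon$.*
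2. *Approximating likelihood exponents within any constant additive error, or any constant factor, is PSPACE-hard. This holds even if $\Lambda_{\pi_1,\pi_2}$ is a single number in $(-\infty,0)$, and $\pi_1,\pi_2$ are each supported on one bottom SCC, the latter being a single state.*

For the upper bound we need to know how many observations determine $\lambda(R)$. Theorem 2 does not give enough. Its constant depends on hitting times in a chain with exponentially many states, for which the general bound is doubly exponential. The key step is a singly exponential bound.

**Proposition 8.** *Let $R$ be a live component over $P$, let $r\in P$ and $\varepsilon\in(0,1]$. For all $n\ge(14m/\varepsilon)^{16hm^4}$,*
$$\Big|\tfrac1n\,\mathbb E_r\ln\|M_R(u[0,n])\|-\lambda(R)\Big|\ \le\ \varepsilon h .$$

*Proof sketch.* Consider a cluster with the best expected growth. Every state can reach a superset of it, but perhaps only along a very long path. However, expected growth is a submodular function of the starting set. A greedy construction therefore finds a path of polynomial length that leads to a set nearly as good. Such a path occurs within exponential time. Appendix B gives the details. ∎

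*Proof of Theorem 7.1.* Graph reachability and solving nonsingular rational linear systems are in NC [4], and hence in polylogarithmic space [3]. So a PSPACE transducer can solve these problems on exponentially large instances produced by another PSPACE transducer. This pattern is also used in [5].

Liveness of $R$ is a reachability question on the pairs $(S,r)$, so it is decidable in PSPACE. For each live $R$ we compute a rational $\tilde\lambda(R)$ within $\varepsilon/2$ of $\lambda(R)$, as follows. We may assume $\varepsilon\le1$. Choose $n$ with polynomially many bits so that the error in Proposition 8 is at most $\varepsilon/8$.

The exact matrices $M_R(u[0,j])$ are too long to store, so we work with limited precision, as Kiefer [11] does for the total variation distance. Let $\zeta:=\varepsilon/8$. We store matrices $Y_j$ of approximate logarithms, with entries in $\zeta\mathbb Z\cup\{-\infty\}$. The matrix $Y_0$ is exact. The entry $Y_{j+1}(q,q')$ is
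$$\ln\sum_{q''}e^{Y_j(q,q'')}M_R(u[j,j+1])_{q'',q'},$$
evaluated deterministically to within $\zeta$, with $-\infty$ represented exactly. This takes polynomial time: factor out the largest term and discard the negligible ones.

The exact update is monotone and commutes with adding constants. So it does not increase the maximal error, and $Y_n$ has error at most $n\zeta$. From $Y_n$ we obtain $\frac1n\ln\|M_R(u[0,n])\|$ to within $2\zeta$.

Finite entries have absolute value at most $n(h+\zeta)$. Hence the triples $(j,r_j,Y_j)$ form a Markov chain of exponential size, which a PSPACE transducer can write down. The expected final value is given by a linear system. Rounding it to within $\zeta$ gives $\tilde\lambda(R)$.

Define $\tilde\ell(C)$ like $\ell(C)$, with $\tilde\lambda$ in place of $\lambda$ for live components. Either both numbers are $-\infty$, or they differ by at most $\varepsilon$. The bottom SCCs of $\mathcal B$ and the sets $U(C)$ are found by reachability. The probability of entering a bottom SCC with a given value of $\tilde\ell(C)$ is found from a linear system. By Theorem 2.1, $\tilde\ell:=\tilde\ell(C)$ is as required. ∎

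*Proof of Theorem 7.2.* We adapt the reduction that [5] uses for the exponent $-\infty$. The *mortality problem* asks whether some product of given matrices $A_a\in\{0,1\}^{Q_0\times Q_0}$, for $a\in\Sigma_0$, is zero. It is PSPACE-complete [10]. Adding the all-ones matrix does not change the answer, so we assume it is present.

Let $k:=|Q_0|$ and $s:=|\Sigma_0|$, and let $t$ be an integer with $2^t>2k$. Build an HMM on $Q_0\cup\{\bot,z\}$ as follows.

- State $z$ loops on each $a\in\Sigma_0$ with probability $1/s$.
- For $q,q'\in Q_0$ put $\Psi(a)_{q,q'}:=(A_a)_{q,q'}/(2sk)$ and $\Psi(a)_{q,\bot}:=1/s-\sum_{q'\in Q_0}\Psi(a)_{q,q'}$.
- State $\bot$ loops on each $a\in\Sigma_0$ with probability $2^{-t}/s$. Otherwise it emits a new letter and moves to a fixed state of $Q_0$.

Let $\pi_1$ be uniform on the bottom SCC $Q_0\cup\{\bot\}$, and let $\pi_2=e_z$. The relevant components are $R=Q_0\times\{z\}$ and $R'=\{(\bot,z)\}$. We have $\lambda_{\{z\}}=-\ln s$ and $\ell(R')=-t\ln2$, and $R'\subseteq U(C)$ always.

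If the instance is mortal, then $R$ is not live, and $\ell_\infty=-t\ln2$. Otherwise $R\subseteq U(C)$ is live, and $\ell_\infty=\ell(R)\in[-\ln(2k),-\ln2]$. A polynomially large $t$ makes the gap exceed any constant error or factor. ∎

**Corollary 9.** *Given nonnegative rational matrices $A_a$ and positive rational probabilities $y(a)$, one can compute in polynomial space the top Lyapunov exponent $\lambda$ of their i.i.d. product to within an error given in binary, or recognise that $\lambda=-\infty$.*

*Proof.* Choose a positive integer $\kappa$ such that $\sum_aA_a/\kappa$ has row sums at most $1$. Complete the matrices $A_a/\kappa$ to an HMM by sending the missing probability, on a new letter, to a sink that loops on this letter. Add a looping state $z$ that emits according to $y$. For $\pi_1$ uniform on the original states and $\pi_2=e_z$, we have
$$\ell_\infty=\lambda-\ln\kappa-\sum_ay(a)\ln y(a)$$
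almost surely. Apply Theorem 7.1. ∎

## 6 Conclusions

For arbitrary HMMs we have determined the maximum number of likelihood exponents, the order of the fluctuations around them, and the complexity of approximating them. In particular, there is no general polynomial-time approximation algorithm unless P = PSPACE.

We do not know whether equality of two exponents is decidable, and so our algorithm does not compute $|\Lambda|$ exactly. We also leave open whether approximating $\lambda(R)$ for a single live component is PSPACE-hard, and whether the power of $1/\varepsilon$ in Proposition 8 can be an absolute constant.

## A Proofs from Section 3

In this appendix, implicit constants depend only on the HMM and the initial distributions.

Call a sequence $(X_n)_{n\ge1}$ *tame* if there is $c>0$ with $\mathbb P(X_n\ge t)\le c^{-1}e^{-ct^2/n}$ for all $n\geq1$, all $t\ge0$ and all starting states under consideration. Tame sequences are closed under finite sums, finite maxima and positive multiples. They include deterministic sequences of order $O(\sqrt n)$.

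They also include $\min(n,\rho)$ whenever $\rho$ has an exponential tail, because $t\ge t^2/n$ for $0\le t\le n$. Recall that in a finite Markov chain, an almost surely finite hitting time has an exponential tail.

### A.1 A single component

**Lemma 10.** *Let $R$ be live and $(q,r)\in R$. Under $\mathbb P_r$ the following sequences are tame:*
$$\mathbf 1_{q\in T_0}\max_{j\le n}|\ln Z_j(q)-j\lambda(R)|\qquad\text{and}\qquad\ln\|M_R(u[0,n])\|-n\lambda(R).$$

*Proof.* Let $g_k$ be the maximum of $\mathbb E_{r'}\ln Z_k(S)$ over the immortal clusters $(S,r')$, attained at $(G,r^*)$. All $O(1)$ terms below are uniform in $j$, $k$ and $n$.

*Step 1: every immortal cluster $(S,r')$ has $\mathbb E_{r'}\ln Z_k(S)=g_k+O(1)$.*

Let $\tau$ be the first time with $r_\tau=r^*$ and $S\cdot u[0,\tau]\supseteq G$. The set $S\cdot u[0,j]$ never becomes empty, so Lemma 1.1 gives $\mathbb E\tau=O(1)$. This is uniform in $k$, since there are finitely many clusters. Lemma 1.3 and the strong Markov property give $\mathbb E_{r'}\ln Z_k(S)\ge g_k-h\,\mathbb E\tau$.

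*Step 2: if $(S,r')$ is a cluster, $\mathbb P_{r'}(T_0=T)>0$ and $S\cap T\neq\emptyset$, then*
$$\mathbb E_{r'}[\ln Z_k(S)\mid T_0=T]=g_k+O(1).\tag{2}$$

Let $\rho$ be the first time at which $q'\cdot u[0,\rho]$ is empty or immortal for every $q'\in R_{r'}$. Both properties persist once they hold, so $\rho$ has an exponential tail by Lemma 1. The set $T_0$ is $\mathcal F_\rho$-measurable. On $\{T_0=T\}$, the cluster $(S\cdot u[0,\rho],r_\rho)$ is immortal. On this event, Step 1 and Lemma 1.3 give
$$\big|\mathbb E_{r'}[\ln Z_k(S)\mid\mathcal F_\rho]-g_k\big|\le h\rho+O(1).$$
Integrating proves (2), as there are finitely many pairs $(r',T)$.

*Step 3: a martingale.*

Let $\mathcal G_j$ be generated by $\mathcal F_j$ and $T_j$. This is a filtration, because $T_j$ is determined by $u[j,j+1]$ and $T_{j+1}$. Given $\mathcal G_j$, the shifted run has the law $\mathbb P_{r_j}$ conditioned on its survivor set being $T_j$.

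Condition on the $\mathcal G_0$-event $q\in T_0$, which has positive probability. Then $W_j:=Z_j(q)$ is adapted and positive, and $W_0=1$. Let $q_j\in T_j$ maximise $M(u[0,j])_{q,q_j}$, with ties broken in a fixed order. By (1),
$$\tfrac1mZ_k^{(j)}(q_j)\ \le\ W_{j+k}/W_j\ \le\ Z_k^{(j)}(q\cdot u[0,j]).$$
Both $\{q_j\}$ and $q\cdot u[0,j]$ are $\mathcal G_j$-measurable clusters that meet $T_j$. So (2) gives
$$\mathbb E[\ln W_{j+k}-\ln W_j\mid\mathcal G_j]=g_k+O(1).$$
Taking expectations gives $g_{j+k}=g_j+g_k+O(1)$. Fekete's lemma, applied from both sides, yields $g_k=k\lambda+O(1)$ for some real $\lambda$. Therefore, for $j\le n$,
$$\mathbb E[\ln W_n\mid\mathcal G_j]=\ln W_j+(n-j)\lambda+O(1).$$
The left-hand side is a martingale in $j$. Its increments are bounded, because $|\ln W_{j+1}-\ln W_j|\le h$. The maximal form of the Azuma–Hoeffding inequality proves the first claim, with $\lambda$ in place of $\lambda(R)$.

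*Step 4: the norm.*

If $\|M(u[0,n])\|\ge e^{n\lambda+t}$, then some entry $(q',q'')$ is at least $e^{n\lambda+t}/m$. Given $\mathcal F_n$, we have $q''\in T_n$ with probability at least $\sigma_0:=\min_R\sigma>0$. Hence
$$\mathbb P_r\big(\ln\|M(u[0,n])\|\ge n\lambda+t\big)\le\sigma_0^{-1}\sum_{q'}\mathbb P_r\big(\ln Z_n(q')\ge n\lambda+t-\ln m\big).$$
This proves the second claim with $\lambda$. Finally, $\|M(u[0,n])\|\ge Z_n(q')$ for $q'\in T_0$, so the Borel–Cantelli lemma gives $\lambda=\lambda(R)$. ∎

**Lemma 11.** *Let $R$ be any component over $P$, and let $\lambda\ge\lambda(R)$ be real. For runs in $P$, the following sequence is tame:*
$$\max_{0\le i\le j\le n}\big(\ln\|M_R(u[i,j])\|-(j-i)\lambda\big).$$

*Proof.* Write $X_{i,j}$ for the term in brackets. The sequence $X_{0,n}$ is tame, say with constant $c$. For live $R$ this is Lemma 10. Otherwise $X_{0,n}\le|\lambda|\min(n,\rho)$, where $\rho$ is the first time at which the product vanishes, and $\rho$ has an exponential tail.

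Every interval in $[0,n]$ is a concatenation of dyadic intervals, with at most two of each length $2^l\le n$. Put $\nu_l:=n/2^l\ge1$ and $t_l:=t\nu_l^{-1/4}$, so that $\sum_lt_l<7t$ for $t>0$. Since $X$ is subadditive, the maximum is below $14t$ unless some dyadic interval of length $2^l$ has $X\ge t_l$.

Let $s:=ct^2/n$. For $s\ge1$, the Markov property and a union bound show that this has probability at most
$$c^{-1}\sum_l\nu_le^{-s\sqrt{\nu_l}}\ \le\ c^{-1}e^{-s}\sum_l\nu_le^{1-\sqrt{\nu_l}}\ =\ O(e^{-s}).$$
For $s<1$ a bound of this form is trivial. ∎

### A.2 Proof of Theorem 2

Work under $\mathbb P_{\pi_2}$. For a distribution $\pi$, let $C_\pi$ be the bottom SCC of $\mathcal B$ entered by $(\operatorname{supp}(\pi\Psi(w_n)),r_n)$. Put $\lambda(C):=\max\{\lambda(R)\mid R\subseteq U(C)\}$.

We claim that on $\{\lambda(C_\pi)=-\infty\}$ the vector $\pi\Psi(w_n)$ is almost surely eventually zero, and that
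$$\mathbf 1_{\lambda(C_\pi)>-\infty}\ \max_{j\le n}\big|\ln\|\pi\Psi(w_j)\|-j\lambda(C_\pi)\big|\quad\text{is tame.}\tag{3}$$

Once the chain is in $C$, pair with the run any path that starts in the current support and emits the observed letters. This gives a path of the product graph inside $U(C)$, which changes component fewer than $m^2$ times.

If no component in $U(C)$ is live, then for each of them the run contains arbitrarily late segments $v$ with $M_R(v)=0$. So no such path is infinite. By König's lemma the vector becomes zero.

For every other $C$, choose a live $R\subseteq U(C)$ with $\lambda(R)=\lambda(C)$. By Lemma 1 we can also choose $(S,r)\in C$ such that $S$ contains a set $G$ with $(G,r)$ immortal in $R$. Let $\rho$ be the first time at which the chain visits one of these chosen states or enters a $C$ with $\lambda(C)=-\infty$. It has an exponential tail.

The nonzero entries of $\pi\Psi(w_j)$ lie between $\Omega(p^j)$ and $1$. So the time before $\rho$ contributes $O(1+\min(n,\rho))$ to (3). By the strong Markov property, it remains to treat a run from $r$ with the indicator vector $\vec1_S$ in place of $\pi$.

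For the lower bound, there is $q\in G\cap T_0$, and $\|\vec1_S\Psi(w_j)\|\ge Z_j(q)$. So Lemma 10 applies.

For the upper bound, group the paths by the components they visit and the times at which they change component. The number of groups is polynomial in $n$. Each group has weight at most $m$ times a product of at most $m^2$ norms $\|M_{R'}(u[i,i'])\|$ with $R'\subseteq U(C)$. The intervals cover all but at most $m^2$ of the steps. Hence, for all $j\le n$,
$$\ln\|\vec1_S\Psi(w_j)\|-j\lambda(C)\ \le\ O(1+\ln n)+m^2\max(0,X_n).$$
Here $X_n$ is the maximum, over $R'\subseteq U(C)$, of the sequences in Lemma 11 with $\lambda=\lambda(C)$. This proves (3). By the Borel–Cantelli lemma, $\frac1n\ln\|\pi\Psi(w_n)\|\to\lambda(C_\pi)$ almost surely.

It remains to show that $\lambda(C_{\pi_2})=\lambda_P$, where $P$ is the bottom SCC entered by the run. The inequality $\le$ holds by definition.

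For the converse, let $r\in P$ and $q\in Q$. The ratio $\|e_q\Psi(w_n)\|/\|e_r\Psi(w_n)\|$ has $\mathbb P_r$-expectation at most $1$. So it is almost surely at most $n^2$ for large $n$. For every component $R$ over $P$ we have $\|M_R(u[0,n])\|\le\max_q\|e_q\Psi(w_n)\|$. Therefore
$$\liminf_n\tfrac1n\ln\|e_r\Psi(w_n)\|\ge\lambda_P\qquad\mathbb P_r\text{-a.s.}$$
Apply this from the time $j$ at which the run enters $P$. Since $r_j\in\operatorname{supp}(\pi_2\Psi(w_j))$, we get $\lambda(C_{\pi_2})\ge\lambda_P$.

Both parts of the theorem follow by applying the claim to $\pi_1$ and $\pi_2$ and subtracting. ∎

## B Proofs from Section 5

We prove Proposition 8. Fix a live component $R$, write $M=M_R$, and put
$$\delta:=\frac{\varepsilon}{14m},\qquad d:=\lceil m\ln(1/\delta)\rceil,\qquad N:=(d+1)m^3,\qquad K:=Np^{-N}.$$

### B.1 Short paths to good sets

A *score with drift $\eta$* assigns to each run in $P$ and each $q\in R_{r_0}$ a number $x(q)\in[0,1]$, measurably. Writing $x(S):=\max_{q\in S}x(q)$ and $x(\emptyset):=0$, we require
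$$|x(S)-x^{(j)}(S\cdot u[0,j])|\le j\eta\qquad\text{for all }S\text{ and }j.\tag{4}$$
Let $\phi(S,r):=\mathbb E_r\,x(S)$, and let $\Phi$ be the maximum of $\phi$ over all clusters.

The next proof enlarges a set by prepending short cycles, as in the construction of cuts for unambiguous automata [1]. Its analysis is the greedy argument for submodular functions [14].

**Lemma 12.** *For every $(q,r)\in R$ there is a path $v$ of length at most $N$, from $r$ to some $r^*$, with $\phi(q\cdot v,r^*)\ge\Phi-\eta K-\delta$.*

*Proof.* Let $(G,r^*)$ be a nonempty cluster attaining $\Phi$, and fix $q^*\in G$. We omit $r^*$ as an argument of $\phi$. Put $\Phi':=\Phi-\eta K$.

*The images of $G$ are good.* Every $(G\cdot u[0,j],r_j)$ is a cluster. So under $\mathbb P_{r^*}$ the variable $\Phi-\phi(G\cdot u[0,j],r_j)$ is nonnegative, and by (4) its expectation is at most $j\eta$. Each path of length $j$ has probability at least $p^j$. Hence every cycle $v$ at $r^*$ of length at most $N$ satisfies
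$$\phi(G\cdot v)\ge\Phi'.\tag{5}$$

*Short cycles split $q^*$.* For every $q'\in G$, Lemma 1.1 gives a cycle $c_{q'}$ at $r^*$ with $\{q^*,q'\}\subseteq q^*\cdot c_{q'}$. Such a cycle corresponds to a path from $(q^*,q^*,r^*)$ to $(q^*,q',r^*)$ in the graph on triples that follows two paths in $R$ along one path in $P$. So we may assume its length is less than $m^3$.

*The greedy step.* We build cycles $v_0,\dots,v_d$ at $r^*$, starting with the one of length zero. Let $A_i:=q^*\cdot v_i\subseteq G\cdot v_i$. On every run,
$$0\le x(G\cdot v_i)-x(A_i)\le\sum_{q'\in G}\big(x(A_i\cup q'\cdot v_i)-x(A_i)\big).$$
Taking expectations and using (5), we find $q'\in G$ with
$$\phi(A_i\cup q'\cdot v_i)-\phi(A_i)\ge\frac{\Phi'-\phi(A_i)}m .$$
Set $v_{i+1}:=c_{q'}v_i$. Then $A_{i+1}\supseteq A_i\cup q'\cdot v_i$, and so
$$\Phi'-\phi(A_{i+1})\le(1-\tfrac1m)\big(\Phi'-\phi(A_i)\big).$$
It follows that $\phi(A_d)\ge\Phi'-\delta$. Finally, precede $v_d$ by a path of length less than $m^2$ that leads from $(q,r)$ to $(q^*,r^*)$ in $R$. ∎

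Let $T_j^s:=\{q\in R_{r_j}\mid q\cdot u[j,j+s]\ne\emptyset\}\supseteq T_j$ be the set of states that survive $s$ more steps.

**Lemma 13.** *Let $r\in P$.*

1. *For every score and every $S\subseteq R_r$ we have $\phi(S,r)\ge\Phi\,\sigma(S,r)-2\eta K-\delta$.*
2. *For all $s\ge1$ we have $\mathbb P_r(T_0^s\ne T_0)\le m(K/s+\delta)$.*

*Proof.* Write $S_j:=S\cdot u[0,j]$. Let $\tau$ be the first $j$ with $S_j=\emptyset$ or $\phi(S_j,r_j)\ge\Phi-\eta K-\delta$. By Lemma 12 and the monotonicity of $\phi$, from any pair this happens within $N$ steps with probability at least $p^N$. So $\mathbb E\tau\le K$. By (4) and the strong Markov property,
$$\phi(S,r)\ \ge\ \mathbb E\,\phi(S_\tau,r_\tau)-\eta K\ \ge\ \Phi\,\mathbb P(S_\tau\ne\emptyset)-2\eta K-\delta .$$
Part 1 follows, since $\mathbb P(S_\tau\neq\emptyset)\ge\sigma(S,r)$.

For part 2, use the score $x(q)=\mathbf 1_{q\in T_0}$. It has drift $0$ and $\phi=\sigma$, and $\Phi=1$ by Lemma 1.2. Take $S=\{q\}$. If $q\in T_0^s\setminus T_0$, then either $\tau>s$, or $S_\tau$ is nonempty and misses $T_\tau$. These events have probability at most $K/s$ and $\delta$, respectively. Sum over $q$. ∎

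### B.2 Proof of Proposition 8

Put $s:=\lceil K/\delta\rceil$, $k:=\lceil s/\delta\rceil$ and $\gamma:=2m\delta$. By Lemma 13.2, $\mathbb P_r(T_0^s\ne T_0)\le\gamma$ for every $r\in P$. We use the score
$$x(q):=\max\Big\{0,\ 1+\frac{\ln Z_k(q)}{hk}\Big\}.$$
By Lemma 1.3 it has drift $1/k$. For $q\in T_0$ we have $\ln Z_k(q)=hk(x(q)-1)$.

Let $n\ge n_0:=k\lceil3/\delta^2\rceil$ and $J:=\lfloor n/k\rfloor\ge3/\delta^2$. We show that
$$h(\Phi-1-10m\delta)\ \le\ \tfrac1n\mathbb E_r\ln\|M(u[0,n])\|\ \le\ h(\Phi-1+4m\delta).\tag{6}$$

**Lower bound.** Let $f$ be any function that selects an element from each nonempty set of states. We first show that, from every starting state in $P$,
$$\mathbb E\,x(f(T_0))\ge\Phi-8m\delta.\tag{7}$$
The state $\hat q:=f(T_0^s)$ and the set $S:=\hat q\cdot u[0,s]$ are $\mathcal F_s$-measurable. By (4) and Lemma 13.1,
$$\mathbb E\,x(\hat q)\ \ge\ \mathbb E\,\phi(S,r_s)-\delta\ \ge\ \Phi\,\mathbb E\,\sigma(S,r_s)-4\delta\ =\ \Phi\,\mathbb P(\hat q\in T_0)-4\delta .$$
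Outside an event of probability at most $\gamma$ we have $\hat q=f(T_0)\in T_0$. So $\mathbb E\,x(f(T_0))\ge\Phi-2\gamma-4\delta$, which gives (7).

Now let $W_j:=\sum_qZ_j(q)$. Then
$$W_0\ge1,\qquad W_{j+1}\ge pW_j,\qquad W_j\le m\|M(u[0,j])\|.$$
Let $f_j$ select from each set a state whose column sum in $M(u[0,j])$ is largest. This rule is $\mathcal F_j$-measurable. By (1),
$$W_{j+k}\ge\tfrac1mW_j\,Z_k^{(j)}(f_j(T_j)).$$
Apply (7) conditionally on $\mathcal F_j$. Since $\ln m\le hk\delta$, we get
$$\mathbb E\ln W_{j+k}\ge\mathbb E\ln W_j+hk(\Phi-1-9m\delta).$$
Sum over $J$ blocks. The remaining fewer than $k$ steps and the passage from $W_n$ to the norm each cost at most $hk$. The bracket above is negative and $Jk\le n$, so
$$\mathbb E_r\ln\|M(u[0,n])\|\ge hn(\Phi-1-9m\delta)-2hk.$$
As $2k/n\le2/J\le\delta$, this is the lower bound in (6).

**Upper bound.** Define $\tilde x$ like $x$, but with $T_k^s$ in place of $T_k$ in the definition of $Z_k$. It is $\mathcal F_{2k}$-measurable, and it agrees with $x$ outside an event of probability at most $\gamma$. Fix $q\in R_r$ and put
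$$Y_i:=\tilde x^{(ik)}(q\cdot u[0,ik])\qquad(0\le i\le J-2).$$
A path that contributes to $\|e_qM(u[0,n])\|$ lies in $T^s_{(i+1)k}$ at time $(i+1)k$, for each such $i$. Summing over these paths block by block gives
$$\ln\|e_qM(u[0,n])\|\le hk\sum_{i=0}^{J-2}(Y_i-1).$$

The pair $(q\cdot u[0,ik],r_{ik})$ is a cluster, so $\mathbb E[Y_i\mid\mathcal F_{ik}]\le\Phi+\gamma$. The variables $\xi_i:=Y_i-\mathbb E[Y_i\mid\mathcal F_{ik}]$ satisfy $|\xi_i|\le1$. As $\xi_i$ is $\mathcal F_{(i+2)k}$-measurable, $\mathbb E\,\xi_i\xi_{i'}=0$ whenever $|i-i'|\ge2$. Thus $\mathbb E(\sum_i\xi_i)^2\le3J$ for each $q$. The maximum of $\sum_i\xi_i$ over $q$ therefore has expectation at most $\sqrt{3mJ}$, and
$$\mathbb E_r\ln\|M(u[0,n])\|\le hk\big((J-1)(\Phi-1+\gamma)+\sqrt{3mJ}\big).$$
Since $(J-1)k/n\in[1-2/J,\,1]$, dividing by $n$ gives at most
$$h\big(\Phi-1+2/J+\gamma+\sqrt{3m/J}\big)\le h(\Phi-1+4m\delta).$$
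This proves (6).

**Conclusion.** By bounded convergence, the middle term of (6) tends to $\lambda(R)$. So $\lambda(R)$ lies in the same interval, whose length is $14m\delta h=\varepsilon h$.

It remains to bound $n_0$. We have $n_0\le16K\delta^{-4}$, and
$$K\le p^{-2N},\qquad 16\delta^{-4}\le2^{6(d+1)}\le p^{-6N},\qquad N\le2m^4\ln(1/\delta).$$
Hence $n_0\le p^{-8N}\le(14m/\varepsilon)^{16hm^4}$. ∎
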